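\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{One-Cusped Hyperbolic 24-Cell Manifolds Built from Their Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ratcliffe and Tschantz showed by computer that there are exactly four one-cusped hyperbolic 24-cell manifolds. We construct the four manifolds from their cusps, determine their links and orientability, and distinguish them, all by short hand calculations. We do not obtain a new proof that the list is complete.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be the regular ideal 24-cell in $H^4$. A complete hyperbolic 4-manifold made by gluing the 24 octahedral sides of $Q$ isometrically in pairs is called a {\it hyperbolic 24-cell manifold}. Such a manifold has Euler characteristic 1, and hence the least possible volume. The main result of \cite{RT} is the following.

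\begin{theorem}[Ratcliffe--Tschantz]\label{T1}
Up to isometry, the one-cusped hyperbolic 24-cell manifolds number exactly four. All are non-orientable, and all have cusp link affinely equivalent to the flat manifold $N^3_2$.
\end{theorem}

Their proof lists all 13,108 manifold side-pairings of $Q$, up to symmetry, by computer. It then selects the four with one cusp and separates them by computing homology. We prove the following part of Theorem \ref{T1} without a computer.

\begin{theorem}\label{T2}
There are four pairwise non-isometric one-cusped hyperbolic 24-cell manifolds $M_1,\dots,M_4$. Each is non-orientable and has cusp link affinely equivalent to $N^3_2$.
\end{theorem}

{\bf This falls short of a new proof of Theorem \ref{T1}.} That there is no fifth manifold is not proved here, and the search in \cite{RT} remains the only proof we know. In that direction we only restate the classification exactly, as a problem about flat 3-manifolds (Propositions \ref{P1} and \ref{P2}), and exclude four of the six orientable link types for an orientable example (Proposition \ref{P3}).

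The simplification comes from prescribing the cusp first and then pairing its 24 vertices. The number of cusps, the link and non-orientability then hold by construction. The ridge and edge cycle conditions give way to one braid relation and two quick tests, and no homology is needed to tell the manifolds apart.

The manifolds are those of Ratcliffe and Tschantz. We found the formulas below by developing the cusps of their side-pairings 24c1.1--24c1.4, although no proof here depends on those tables. The first one-cusped hyperbolic 4-manifolds are due to Kolpakov and Martelli \cite{KM}. Obtaining manifolds from permutation actions of Coxeter groups is an established method; see Everitt \cite{E} and Conder and Maclachlan \cite{CM}. Kolpakov, Riolo and Tschantz \cite{KRT} display the cubulated cusps of another 24-cell manifold to permit checking by hand.

The cusp links are described in \S2 and the gluing criterion is proved in \S3. The manifolds are built in \S\S4--6 and distinguished in \S7. Orientable manifolds are considered in \S8.

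\section{Cubulations of the Flat 3-Manifold $N^3_2$}

Let $P$ be the symmetry group of the tiling of $E^3$ by unit cubes with vertex set $\Z^3$, and let $i,j,k$ be the standard unit vectors. A {\it cubulation} will mean a flat manifold $C=E^3/\Lambda$ made of 24 cubes, with $\Lambda\subset P$ torsion-free. It has 24 vertices.

We use the groups $\Lambda=\langle L,g\rangle$ below, where $L\subset\Z^2$ is a lattice of horizontal translations.
$$\begin{array}{lll}
 & \text{basis of } L & g(x,y,z)\\ \hline
C_1=C_2\quad & (6,2),\ (6,-2)\quad & (x-4,\ 1-y,\ z-1)\\
C_3 & (7,5),\ (5,7) & (y+8,\ x,\ z-1)\\
C_4 & (5,-1),\ (-1,5) & (y+6,\ x,\ z-1)
\end{array}$$
In each case $L$ has index 24 in $\Z^2$, and the linear part of $g$ is a reflection exchanging the two basis vectors. So $C_\ell$ is a non-orientable torus bundle over the circle, made of one layer of 24 cubes, and $H_1(C_\ell)=\Z\oplus\Z$. Among the non-orientable closed flat 3-manifolds this homology group characterizes $N^3_2$ up to affine equivalence \cite{HW}.

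We represent vertices in the plane $z=0$ and cubes in the layer $0\le z\le1$. A cube is named after its corner with least coordinates. After a vertical step we return to $z=0$ by $g^{\pm1}$. This gives the following rules.
\begin{itemize}
\item In $C_1$ the vertices are the points $(x,y)$ modulo $L$, and $L$ contains $(12,0)$ and $(0,4)$. A step along $\pm k$ leads to $(x\mp4,1-y)$ and reverses $j$.
\item In $C_3$ and $C_4$ put $(r,h)=(13,8)$ and $(5,6)$, respectively. The vertices are labelled by $n=x+ry\in\Z/24$. Steps along $\pm i$, $\pm j$, $\pm k$ lead to $n\pm1$, $n\pm r$, $rn\pm h$. A vertical step also exchanges $i$ and $j$.
\end{itemize}
A vertex is {\it even} or {\it odd} according to the parity of $x+y$, which in $C_3$ and $C_4$ is the parity of $n$.

\section{One-Cusped Manifolds and Vertex Pairings}

Use the upper half-space model $H^4=E^3\times(0,\infty)$. Let $a$ be the inversion in the unit sphere, and let $b,c,d,e$ be the reflections in the planes $x=1/2$, $x=y$, $y=z$, $z=0$. These five reflections generate the Coxeter group
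$$\Gamma:\qquad a\overset{3}{\text{ --- }}b\overset{4}{\text{ --- }}c\overset{3}{\text{ --- }}d\overset{4}{\text{ --- }}e,$$
which is the symmetry group of the regular tessellation of $H^4$ by copies of $Q$. The stabilizers of an ideal vertex, an edge, a side and a cell are, respectively,
$$P=\langle b,c,d,e\rangle,\quad \langle a\rangle\times\langle c,d,e\rangle,\quad \langle a,b,c\rangle\times\langle e\rangle,\quad G=\langle a,b,c,d\rangle.$$
The group $G$ has order 1152. The element $(abc)^3$ acts antipodally on the octahedral side.

A {\it frame} $(v;u_1,u_2,u_3)$ of a cubulation $C$ is a vertex $v$ with three orthogonal edge directions at $v$. The set $X$ of frames is $\Lambda\backslash P$, and has $24\cdot48=1152$ elements. The group $P$ acts on $X$ on the right by
$$(v;u_1,u_2,u_3)\,b=(v+u_1;-u_1,u_2,u_3),$$
while $c$ exchanges $u_1,u_2$, $d$ exchanges $u_2,u_3$, and $e$ reverses $u_3$. Each frame spans a cube, and the orbits of $\langle b,c,d\rangle$ correspond to the cubes.

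A {\it pairing} of $C$ is a fixed-point-free involution $v\mapsto v'$ of the vertices, together with linear isometries $\tau_v$ carrying the edge directions at $v$ to those at $v'$, such that $\tau_{v'}=\tau_v^{-1}$. Geometrically, $v$ and $v'$ will be the two ends of an edge of the 4-manifold. We put
$$(v;u_1,u_2,u_3)\,a=(v';\tau_vu_1,\tau_vu_2,\tau_vu_3).$$
Thus pairings are the same as involutions $a$ of $X$ that commute with $c,d,e$ and move every frame to a different vertex. Let $\sim$ be the equivalence relation on cubes generated by relating the cubes of $F$ and $Fa$, for $F\in X$. A pairing is {\it admissible} if
\begin{enumerate}
\item $(ab)^3=1$ on $X$, or equivalently $aba=bab$;
\item all the cubes are equivalent;
\item $(abc)^3e$ fixes no frame.
\end{enumerate}

\begin{proposition}\label{P1}
An admissible pairing of $C$ determines a one-cusped hyperbolic 24-cell manifold with cusp link $C$. Every one-cusped hyperbolic 24-cell manifold arises in this way.
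\end{proposition}

\begin{proof}
By (1), all the Coxeter relations hold on $X$, so the action of $P$ extends to $\Gamma$. Let $\Pi$ be the stabilizer of the frame $(0;i,j,k)$. Then $\Pi\cap P=\Lambda$ and $\Gamma=\Pi P$, so $\Pi$ is transitive on ideal vertices. By (2), $G$ is transitive on $X$. Since $|G|=|X|$, it is simply transitive, and hence $\Pi$ is simply transitive on the cells of the tessellation.

Suppose that $f\in\Pi$ has prime order. Then $f$ preserves some face of the tessellation, and every conjugate of $f$ in $\Gamma$ fixes a frame. It preserves no cell. It fixes no ideal vertex, because $\Lambda$ is torsion-free. It preserves no edge, for it would exchange the ends, and then an element of $a\langle c,d,e\rangle$ would fix a frame, contrary to $v'\ne v$.

So $f$ preserves a triangle or an octahedron. It permutes the four or two surrounding cells freely, and therefore has order 2. An involution preserving a triangle fixes one of its vertices, so the face is an octahedron. No vertex of the octahedron is sent to itself or to a neighbor, so $f$ acts on it antipodally. As $f$ also exchanges the two adjacent cells, it is conjugate to $(abc)^3e$. This contradicts (3).

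Hence $\Pi$ is torsion-free. The manifold $H^4/\Pi$ has fundamental polytope $Q$ and a single cusp, whose link is $C$.

Conversely, each side-pairing transformation of $Q$ is a symmetry of $Q$ followed by the reflection in a side, and so lies in $\Gamma$. By Poincar\'e's theorem \cite[Chapter 11]{R}, a 24-cell manifold is therefore $H^4/\Pi$, with $\Pi\subset\Gamma$ torsion-free and simply transitive on cells. If it has one cusp, then $\Gamma=\Pi P$. Thus $\Pi\backslash\Gamma$ is the set of 1152 frames of $E^3/(\Pi\cap P)$. Finite subgroups of $\Gamma$ act freely on this set and $G$ acts transitively, so $a$ is an admissible pairing.
\end{proof}

The three conditions can be tested quickly. The {\it dart} of a frame is the directed edge $(v;u_1)$. Both $a$ and $b$ act on darts.

\begin{lemma}\label{L1}
Consider a pairing of one of $C_1,\dots,C_4$.
\begin{enumerate}
\item[(i)] Condition (1) holds if it holds on a set of frames whose darts meet every $\langle a,b\rangle$-orbit of darts.
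\item[(ii)] Given (1), condition (2) holds if some 13 cubes are equivalent.
\item[(iii)] Condition (3) holds if, for each $v$, either $v,v'$ have opposite parity and $\tau_v$ permutes the three axes evenly, or $v,v'$ have equal parity and $\tau_v$ permutes them oddly.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The fixed set of $(ab)^3$ is invariant under $a,b,d,e$, and $\langle d,e\rangle$ is transitive on the frames with a given dart.

(ii) A class of $s$ cubes is a $G$-orbit of $48s$ frames, so $s$ divides 24.

(iii) Give a frame at $(x,y,z)$ the sign $(-1)^{x+y+z}$ times the sign of the permutation in which it lists the axes. This sign is invariant under $L$ and $g$ in each case, so it is defined on $X$. It is reversed by $b,c,d$, preserved by $e$, and reversed by $a$ by hypothesis. Hence $(abc)^3e$ reverses it.
\end{proof}

All four pairings below visibly satisfy the hypothesis of (iii). It remains to check (1) and (2).

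\section{The Manifolds $M_1$ and $M_2$}

Let $m=1$ for $M_1$ and $m=5$ for $M_2$. For an even vertex $(x,y)$ of $C_1$, put $s=(-1)^y$ and define
$$(x,y)'=(x+m,y),\qquad \tau:\ i\mapsto-sj,\quad j\mapsto sk,\quad k\mapsto-i.$$
At odd vertices use the inverse maps.

The element $ab$ takes even vertices to even vertices and there permutes the axes cyclically. So every orbit of darts contains a dart $\delta i$, with $\delta=\pm1$, at an even vertex. For $F=(x,y;\delta i,j,k)$ we find
\begin{align*}
F(ab)&=(x+m,\ y-\delta s;\ \delta sj,\ sk,\ -i),\\
F(ab)^2&=(x+2m+4\delta,\ 1-y+\delta s;\ \delta k,\ -si,\ sj),\\
F(ab)^3&=(x+3m+3\delta,\ 1-y+\delta s;\ \delta i,\ j,\ k).
\end{align*}
Now $3m\equiv3\pmod{12}$ and $1-2y\equiv s\pmod4$. So modulo $L$ the vertex has moved by $(1+\delta)(3,s)$, which lies in $L$. This proves (1).

For even $x$, apply $a$ at $(x,0)$ to the triples $(-i,j,-k)$, $(-i,j,k)$ and $(i,j,k)$. This gives the equivalences of cubes
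$$(x+3,0)\sim(x+m,0),\quad (x-1,0)\sim(x+m-1,0),\quad (x,0)\sim(x+m-1,-1).$$
Since $m-3=\pm2$, the first joins the six odd cubes in the row $y=0$. The second adds the six even cubes, and the third adds a thirteenth cube. This proves (2).

\section{The Manifold $M_3$}

Pair the vertices of $C_3$, and give both members of each pair a sign $s$, as follows:
$$\begin{array}{ll}
s=+1:&\{2,8\},\ \{14,16\},\ \{18,20\},\ \{3,13\},\ \{7,21\};\\
s=-1:&\{0,10\},\ \{4,22\},\ \{6,12\},\ \{1,9\},\ \{5,17\},\ \{11,15\},\ \{19,23\}.
\end{array}$$
Let $\alpha$ exchange $i,k$ and fix $j$. Let $\beta$ exchange $j,k$ and reverse $i$. Put $\tau_n=s(n)\alpha$ for even $n$, and $\tau_n=s(n)\beta$ for odd $n$.

The darts $\pm i$ at even vertices and $\pm j$ at odd vertices are made vertical by $a$. The other horizontal darts are taken to these by $b$, and $b$ takes downward darts to upward ones. So it suffices to test $aba=bab$ on the frames $F=(n;k,i,j)$.

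Put $w=13n+8$, so that $Fb=(w;-k,j,i)$. For even $n$, let $p=n'+s(n)$ and $q=w'-s(w)$. Then
$$Faba=\big(p';\,s(n)s(p)(i,j,k)\big),\qquad Fbab=\big(q;\,s(w)(i,j,k)\big).$$
For odd $n$, let $p=n'+13s(n)$ and $q=w'-13s(w)$. Then
$$Faba=\big(p';\,-s(n)s(p)(j,k,-i)\big),\qquad Fbab=\big(q;\,s(w)(j,k,-i)\big).$$
Thus (1) says that $q=p'$ and $s(n)s(w)s(p)=(-1)^n$. Both can be read from the following table, whose sign columns list $s(n),s(w),s(p)$.
$$\begin{array}{rrrrc|rrrrc}
n&w&p&q&\text{signs}&n&w&p&q&\text{signs}\\ \hline
0&8&9&1&{-}{+}{-}&1&21&20&18&{-}{+}{+}\\
2&10&9&1&{+}{-}{-}&3&23&2&8&{+}{-}{+}\\
4&12&21&7&{-}{-}{+}&5&1&4&22&{-}{-}{-}\\
6&14&11&15&{-}{+}{-}&7&3&10&0&{+}{+}{-}\\
8&16&3&13&{+}{+}{+}&9&5&12&6&{-}{-}{-}\\
10&18&23&19&{-}{+}{-}&11&7&2&8&{-}{+}{+}\\
12&20&5&17&{-}{+}{-}&13&9&16&14&{+}{-}{+}\\
14&22&17&5&{+}{-}{-}&15&11&22&4&{-}{-}{-}\\
16&0&15&11&{+}{-}{-}&17&13&16&14&{-}{+}{+}\\
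18&2&21&7&{+}{+}{+}&19&15&10&0&{-}{-}{-}\\
20&4&19&23&{+}{-}{-}&21&17&20&18&{+}{-}{+}\\
22&6&3&13&{-}{-}{+}&23&19&6&12&{-}{-}{-}
\end{array}$$

At the vertex $n$, the triples $(i,j,k)$, $(-i,j,k)$, $(i,-j,k)$, $(-i,-j,k)$ span the cubes $n$, $n-1$, $n-13$, $n-14$. Applying $\tau_n$ gives
$$\begin{array}{ll}
\tau_n=\alpha:& n\sim n',\quad n-13\sim n'-13;\\
\tau_n=-\alpha:& n-1\sim n'-14;\\
\tau_n=\beta:& n\sim n'-1;\\
\tau_n=-\beta:& n-13\sim n'-13,\quad n-14\sim n'-14.
\end{array}$$
Taking $n=5,14,22,11,14,3,1,7,18,19,10,19$ in turn, we obtain
$$4\sim16\sim14\sim21\sim1\sim3\sim12\sim20\sim7\sim5\sim9\sim10\sim6.$$
These are 13 distinct cubes, which proves (2).

\section{The Manifold $M_4$}

On $C_4$ define
$$\begin{array}{lll}
n\text{ even}:& n'=5n+4,&\tau_n:\ i\mapsto k,\quad j\mapsto-j,\quad k\mapsto i;\\
n\text{ odd}:& n'=5n+8,&\tau_n:\ i\mapsto-i,\quad j\mapsto-k,\quad k\mapsto-j.
\end{array}$$
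The map $n\mapsto n'$ is a parity-preserving involution of $\Z/24$. It has no fixed point, since $n'-n\equiv4\pmod 8$.

As in \S5, it suffices to test $F=(n;k,i,j)$. We have $Fb=(5n+6;-k,j,i)$, and
$$\begin{array}{lll}
& n\text{ even}& n\text{ odd}\\ \hline
Fab&(5n+5;\,-i,k,-j)&(5n+3;\,j,-i,-k)\\
Fba&(n+10;\,-i,-j,k)&(n+14;\,j,-k,-i)\\
Faba=Fbab\quad&(n+9;\,i,-j,k)&(n+19;\,-j,-k,-i)
\end{array}$$
This proves (1).

At an even vertex $n$, the triples $(-i,j,k)$ and $(i,j,k)$ give the equivalences of cubes $n-1\sim n-11$ and $n\sim5n-1$. The first joins all twelve odd cubes, and the second joins an even cube to them. This proves (2).

\section{Maximum Cusps and Isometries}

The tangency of horoballs used below was observed in \cite[\S9]{RT}.

\begin{proposition}\label{P2}
Two admissible pairings give isometric manifolds if and only if some isomorphism of their cubulations carries one pairing to the other.
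\end{proposition}

\begin{proof}
Such an isomorphism identifies the two $\Gamma$-sets of frames, so the two groups are conjugate in $\Gamma$.

For the converse, let $D\subset H^4$ be the region on or above all the unit hemispheres centered on $\Z^3$. It is the union of the $P$-translates of the fundamental simplex of $\Gamma$, so its translates by $\Gamma/P$ tile $H^4$. The horoball $B$ of height at least 1 lies in $D$, and meets $\partial D$ only at the points $(v,1)$ with $v\in\Z^3$. At $(0,1)$ it touches $aB$. Hence the $\Gamma$-translates of $B$ have disjoint interiors, and $B$ touches the others exactly along $\Z^3\times\{1\}$. In particular, these horoballs cover the maximum cusp of each manifold in question.

An isometry $H^4/\Pi\to H^4/\Pi'$ preserves maximum cusps, so it has a lift $f$ preserving $B$ and its points of tangency. Then $f$ is a Euclidean isometry preserving $\Z^3$, so $f\in P$. Since $f\Pi f^{-1}=\Pi'$, the map $\Pi\gamma\mapsto\Pi'f\gamma$ is an isomorphism of $\Gamma$-sets. It is induced by the isomorphism of cubulations defined by $f$, and it commutes with $a$.
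\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{P1} and \S\S4--6, each $M_\ell$ is a one-cusped hyperbolic 24-cell manifold with link $C_\ell$. By \S2 this link is affinely equivalent to $N^3_2$. As the link is non-orientable, so is $M_\ell$.

The holonomy group of $C_\ell$ is generated by one reflection. The translations in $\Lambda$ normal to its mirror are generated by $(0,4)$ for $C_1=C_2$, by $(2,-2)$ for $C_3$, and by $(6,-6)$ for $C_4$. These vectors have different lengths, so the three cubulations are not isomorphic.

By Proposition \ref{P2} it remains to separate $M_1$ from $M_2$. For $M_1$, every vertex is adjacent to its partner. For $M_2$, the partner of $(0,0)$ is $(5,0)$. The only neighbors of $(0,0)$ with even $y$ are $(\pm1,0)$, and neither is congruent to $(5,0)$ modulo $L$. So the two pairings are not isomorphic.
\end{proof}

By Propositions \ref{P1} and \ref{P2}, the part of Theorem \ref{T1} not proved here is exactly the statement that every admissible pairing of a cubulation is isomorphic to one of these four.

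\section{Orientable Manifolds}

We end with a restriction that is independent of the search. The argument is a standard parity count.

\begin{proposition}\label{P3}
If a one-cusped hyperbolic 24-cell manifold $M$ is orientable, then its link $C$ is the quarter-twist manifold or the Hantzsche--Wendt manifold.
\end{proposition}

\begin{proof}
Long and Reid \cite{LR} proved that the signature of an oriented one-cusped hyperbolic 4-manifold of finite volume is $\sigma(M)=-\eta(C)$. By Ouyang \cite{O}, $\eta=0$ for the 3-torus and the half-twist manifold, $\eta=\pm2/3$ for the third-twist manifold, and $\eta=\pm4/3$ for the sixth-twist manifold; see also \cite[\S2]{KRT}. The last two are excluded because $\sigma(M)$ is an integer.

Truncate $M$ so that its boundary is $C$, and use real coefficients. The intersection form is nondegenerate on the image $I$ of $H^2(M,C)$ in $H^2(M)$, so $\dim I\equiv\sigma(M)\pmod2$. Lefschetz duality and the exact sequence
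$$0\to H^1(M,C)\to H^1(M)\to H^1(C)\to H^2(M,C)\to I\to0$$
give $\chi(M)\equiv1+b_1(C)+\sigma(M)\pmod2$. For the 3-torus and the half-twist manifold, $b_1(C)$ is odd and $\sigma(M)=0$. This contradicts $\chi(M)=1$.
\end{proof}

\end{document}
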